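\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\jj}{\mathbf j}
\newcommand{\dnf}{\operatorname{dnf}}
\newcommand{\cnf}{\operatorname{cnf}}
\newcommand{\eps}{\varepsilon}

\title{Unconditional Lower Bounds for Read-Once Branching Programs\\
of Functions with Small DNF and CNF}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that a Boolean function with both a small DNF and a small CNF need not have a read-once branching program of polynomial size. Jukna, Razborov, Savick\'y and Wegener proved the analogous statement for decision trees, and their work left the case of read-once programs unsettled.
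We construct explicit monotone functions, with at most $N$ variables, prime implicants and prime implicates in total, whose smallest read-once programs have size $N^{\Theta(\log N)}$.
The same bound holds for deterministic DNNF circuits and, for each fixed $k$, for unambiguous read-$k$ programs. A superpolynomial bound persists for some $k=\Omega(\log\log N)$.
The proof rests on a correlation bound for rectangles with arbitrary balanced partitions of the variables, and uses Elbassioni's estimate of a multilinear polynomial at a complex point.
For randomized read-$k$ programs with bounded error we obtain the bound $N^{(\log N)^{1-\eps}}$ for every $\eps>0$.
These results are unconditional.
Assuming the Exponential Time Hypothesis, we also show that counting the true points of a monotone function takes time $N^{\Omega(\log N)}$, even when all its prime implicants and all its prime implicates are given.
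\end{abstract}

\section{Introduction}

A \emph{branching program} is a directed acyclic graph with one source and two sinks, labelled $0$ and $1$. Every other node tests a Boolean variable and has one outgoing edge for each answer. The \emph{size} of the program is its number of nodes. The program is \emph{read-$k$} if no directed path tests a variable more than $k$ times. Read-once programs are also called free binary decision diagrams. They can be viewed as decision trees in which paths are allowed to merge.

For a Boolean function $F$ on a variable set $U$, let $\dnf(F)$ be the least number of terms in a DNF for $F$, and let $\cnf(F)$ be the least number of clauses in a CNF for $F$. Put
\begin{equation}\label{eq:size}
 N=N(F)=|U|+\dnf(F)+\cnf(F).
\end{equation}
For monotone $F$, the last two summands count the prime implicants and the prime implicates. The question studied here is a form of $\mathrm P$ versus $\mathrm{NP}\cap\mathrm{coNP}$: \emph{does every $F$ have a read-once branching program of size polynomial in $N(F)$?}

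Ehrenfeucht and Haussler~\cite{EH89} showed that $F$ always has a decision tree of size $2^{O(\log^2N\log|U|)}$, so a negative answer can be at most quasi-polynomial. Jukna, Razborov, Savick\'y and Wegener~\cite{JRSW99} found functions whose decision trees have size $N^{\Omega(\log N)}$. These functions are iterated majorities and iterated NANDs, and they have read-once programs of polynomial size. The same paper gives exponential lower bounds on read-once programs for functions in $\mathrm{AC}^0$ that, together with their negations, have small nondeterministic read-once programs. By~\cite{EH89}, such functions cannot have both normal forms small. To our knowledge the question above has been open since~\cite{JRSW99}; see~\cite{Weg00} for background.

Much more is known when only one normal form is small. Bollig and Wegener~\cite{BW98} gave a small DNF that needs exponential read-once programs. Very recently, van Bremen and Pote~\cite{vBP26} separated DNFs, and hence also CNFs, from deterministic decomposable circuits with negation. Their separations treat the two forms one at a time. Quasi-polynomial separations of a related kind are known for automata and for structured circuits~\cite{GKY22,VS24}. There a single partition of the variables serves for the whole computation, whereas a read-once program may use a different partition on each path.

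We answer the question in the negative. Theorem~\ref{thm:main} gives explicit monotone functions that need size $N^{\Omega(\log N)}$, not only for read-once programs but also for unambiguous read-$k$ programs and for deterministic DNNF circuits. We use the formula and a growth estimate from a recent argument of Elbassioni~\cite{Elb26}, devised to analyze Algorithm~A of Fredman and Khachiyan~\cite{FK96}. He evaluates the multilinear polynomial of a function at a primitive sixth root of unity. Each leaf of a decision tree contributes at most one in modulus, while for the read-once formula of Gurvich and Khachiyan~\cite{GK97} the value is exponential in the number $m$ of variables. That formula has a read-once program of linear size, so the argument fails as soon as paths may merge.

We replace each input of the formula by a monotone gadget of constant size, and we let the gadgets share variables along an expander. We then spread the complex weight of an input over the settings of its gadget, with signs given by a quadratic form. The total weight is still the value of the polynomial. However, a whole rectangle, which may account for exponentially many merged paths, now contributes at most $2^{m/20}$. The other ingredients have well-known sources. The decomposition of programs and circuits into rectangles is from~\cite{BRS93,Sau98,BCMS16}. Quadratic forms are standard hard functions when many partitions are allowed~\cite{BRS93,BJS01}. Passing from the degree of an outer function to a correlation bound for a composed function is the idea behind~\cite{She11,SZ09}.

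Section~\ref{sec:random} applies the same gadget graph to randomized programs. Section~\ref{sec:count} concerns counting. A read-once program allows one to count true points in polynomial time, so one may ask whether some other method exploits the two normal forms. Given only one of them, counting is $\#\mathrm P$-hard for monotone functions~\cite{PB83}. Given both, it takes quasi-polynomial time by~\cite{EH89}. We show that it needs time $N^{\Omega(\log N)}$ under the Exponential Time Hypothesis (ETH). For comparison, testing whether two given monotone forms represent the same function takes time $N^{O(\sqrt{\log N/\log\log N})}$~\cite{Dual26}, and that exponent is optimal under ETH~\cite{KKW26}.

\section{Preliminaries}

Logarithms are binary, $[m]=\{1,\dots,m\}$, and $\one[\cdot]$ is the indicator of a condition. Expectations over Boolean vectors are uniform. The multilinear polynomial of $f\colon\{0,1\}^m\to\{0,1\}$ is denoted by $P_f$. For $z\in\mathbb C$ we abbreviate
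\begin{equation}\label{eq:diag}
 P_f(z):=P_f(z,\dots,z)=\sum_{x\in\{0,1\}^m}f(x)\,z^{|x|}(1-z)^{m-|x|},
\end{equation}
where $|x|$ is the number of ones in $x$.

\begin{remark}[The models]\label{rem:models}
We allow a program to contain \emph{guess nodes}, each with two unlabelled outgoing edges. The program is \emph{unambiguous} if every true input is consistent with exactly one path from the source to the $1$-sink, and every false input with none. Deterministic programs are unambiguous. In a \emph{randomized} program, a guess node follows a uniformly random outgoing edge. The read-$k$ condition always refers to all directed paths.

A \emph{deterministic DNNF}, or \emph{d-DNNF}~\cite{DM02}, is a circuit of binary $\wedge$- and $\vee$-gates whose leaves are literals or constants. The two subcircuits of an $\wedge$-gate have disjoint variable sets, and the two inputs of an $\vee$-gate are never true together. Its size is its number of nodes.

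In all these models, fixing some variables gives a representation of the same kind, of no larger size, for the restricted function.
\end{remark}

\begin{definition}[Rectangles]
Let $Y$ be a set of $n$ variables and let $0<\alpha\le1/4$. An \emph{$\alpha$-rectangle} is a product $R_1R_2$ of two functions $\{0,1\}^Y\to\mathbb C$ of modulus at most one, with the following property. There are disjoint sets $A,B\subseteq Y$, each of size at least $\alpha n$, such that $R_1$ does not depend on the variables in $B$ and $R_2$ does not depend on those in $A$. We write $\rho_\alpha(G)$ for the least number of $\alpha$-rectangles whose sum is $G$. The sets $A$ and $B$ may vary from summand to summand.
\end{definition}

\begin{lemma}[\cite{BRS93,Sau98,BCMS16}]\label{lem:decomp}
Let $k\ge1$, $\alpha_k=2^{-k-1}$ and $n=|Y|\ge32k2^k$, and let $G$ be a function on $\{0,1\}^Y$.
\begin{enumerate}[label=(\roman*)]
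\item If $G$ is computed by an unambiguous read-$k$ program of size $S$, or is the acceptance probability of a randomized read-$k$ program of size $S$, then $\rho_{\alpha_k}(G)\le(3S)^{33k^22^k}$.
\item If $G$ is computed by a d-DNNF of size $S$, then $\rho_{\alpha_k}(G)\le2S$.
\end{enumerate}
\end{lemma}
Appendix~\ref{app:decomp} proves the lemma in this form.

\section{An $N^{\Omega(\log N)}$-lower bound for read-once and read-$k$ programs}

\subsection{The outer family}

The Gurvich--Khachiyan formulas are $f_1=x_1\vee x_2$ and
\[
 f_{h+1}=(f_h^{(1)}\wedge f_h^{(2)})\vee(f_h^{(3)}\wedge f_h^{(4)}),
\]
with four copies of $f_h$ on disjoint variables. Thus $f_h$ has $m=2\cdot4^{h-1}$ variables, and $2^h=\sqrt{2m}$.

\begin{lemma}[\cite{GK97,Elb26}]\label{lem:outer}
Let $\zeta=(1+\sqrt{-3})/2$.
\begin{enumerate}[label=(\roman*)]
\item The function $f_h$ has $2^{2^h-1}$ prime implicants and $2^{2^h-2}$ prime implicates, all of length at most $2^h$.
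\item The coefficient of $x_1\cdots x_m$ in $P_{f_h}$ is $\pm1$.
\item $|P_{f_h}(\zeta)|\ge3^{(m+4)/12}$.
\end{enumerate}
\end{lemma}
A proof is recalled in Appendix~\ref{app:outer}. The next observation shows that local gadgets keep both normal forms small, however much they overlap.

\begin{lemma}[Substitution]\label{lem:subst}
Let $g_1,\dots,g_m$ be monotone functions, each depending on at most $r$ variables. Then $f_h(g_1,\dots,g_m)$ is monotone, and it has at most $2^{(r+1)\sqrt{2m}}$ prime implicants and at most that many prime implicates. Both lists can be computed from the truth tables of the $g_i$ in time polynomial in this bound.
\end{lemma}
\begin{proof}
Each $g_i$ has a positive DNF with at most $2^r$ terms. Substitute these into the prime DNF of $f_h$ and distribute. Each of its at most $2^{\sqrt{2m}}$ terms produces at most $2^{r\sqrt{2m}}$ terms. The inclusion-minimal terms of the resulting positive DNF are the prime implicants. The argument for clauses is dual.
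\end{proof}

\subsection{Edge blocks cut by every rectangle}

We use the Ramanujan graphs of Lubotzky, Phillips and Sarnak~\cite{LPS88} in the following form. Let $p,q\equiv1\pmod4$ be primes with $q\ge p^3$. Then there is an explicit $(p+1)$-regular bipartite graph with $q(q^2-1)/2$ vertices on each side and no $4$-cycle, whose biadjacency matrix has second singular value at most $2\sqrt p$. It is their graph $X^{p,q}$ when that graph is bipartite, and its bipartite double cover otherwise. We also use that $[x,2x]$ contains a prime congruent to $1$ modulo $4$ for every $x\ge7$~\cite{Bre32}.

Given sets $E_1,\dots,E_m$ of unordered pairs from $Y$, define for $y\in\{0,1\}^Y$ and $T\subseteq[m]$
\[
 \kappa_i(y)=\sum_{\{v,w\}\in E_i}y_vy_w,\qquad
 \chi_i(y)=(-1)^{\kappa_i(y)},\qquad
 \chi_T=\prod_{i\in T}\chi_i .
\]

\begin{lemma}[Edge blocks]\label{lem:blocks}
Let $0<\alpha\le1/4$ and $0<\delta<1$, and let $b\ge1$ be an integer. Put $D=3\lceil192/(\alpha\delta)\rceil$, and let $m\ge D^9$. One can construct a set $Y$ with $m\le|Y|\le96bD^4m$, an integer $1\le t\le4bD^6$, and disjoint sets $E_1,\dots,E_m$ of $t$ pairs each, such that
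\begin{equation}\label{eq:decay}
 \bigl|\EE_y[R(y)\chi_T(y)]\bigr|\le2^{-b(|T|-\delta m)}
\end{equation}
for every $\alpha$-rectangle $R$ on $Y$ and every $T\subseteq[m]$.
\end{lemma}
\begin{proof}
\textbf{Construction.}
Put $s=8bD^4$ and $x=(3ms)^{1/3}\ge D^3$. Choose primes $p\in[D/3,2D/3]$ and $q\in[x,2x]$, both congruent to $1$ modulo $4$. Then $q\ge p^3$. The graph above has degree $d=p+1\in[D/3,D]$. Each side has $n$ vertices, where $q^3/3\le n\le q^3/2$, so $ms\le n\le12ms$.

Let $Y$ be one side, and call the vertices of the other side \emph{centres}. Choose disjoint sets $W_1,\dots,W_m$ of $s$ centres each. Let $E_i$ consist of the pairs in $Y$ that have a common neighbour in $W_i$. Since there is no $4$-cycle, a pair has at most one common neighbour. Hence the sets $E_i$ are disjoint, and each has $t=s\binom d2\le4bD^6$ pairs. Their union is a graph on $Y$ of maximum degree at most $D^2$.

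\smallskip\noindent\textbf{Most blocks are cut many times.}
Let $R=R_1R_2$ be an $\alpha$-rectangle with sets $A$ and $B$. Write $\Gamma(c)$ for the neighbourhood of a centre $c$. The singular value bound gives
\[
 \sum_c\Bigl(|\Gamma(c)\cap A|-\frac{d|A|}n\Bigr)^2\le4d|A|.
\]
So at most $4n^2/(d|A|)\le4n/(\alpha d)$ centres have no neighbour in $A$, and the same holds for $B$. Call a centre \emph{bad} if it has no neighbour in $A$ or none in $B$. The number of bad centres is at most
\[
 \frac{8n}{\alpha d}\le\frac{96ms}{\alpha d}\le\frac{\delta ms}2 .
\]
Therefore at most $\delta m$ of the sets $W_i$ contain more than $s/2$ bad centres. For every other index $i$, the block $E_i$ has at least $s/2$ edges between $A$ and $B$.

\smallskip\noindent\textbf{The correlation bound.}
Inequality~\eqref{eq:decay} is trivial if $|T|\le\delta m$. Otherwise let $H$ be the bipartite graph formed by the edges of $\bigcup_{i\in T}E_i$ between $A$ and $B$. It has at least $s(|T|-\delta m)/2$ edges. Repeatedly pick a remaining edge, and discard all edges having an endpoint adjacent in $H$ to an endpoint of the picked edge. Each step discards at most $2D^4$ edges. We obtain an induced matching of $H$ of size
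\[
 \nu\ge\frac{s(|T|-\delta m)}{4D^4}=2b(|T|-\delta m).
\]

Fix arbitrary values for all variables outside this matching. Let $a,a'\in\{0,1\}^\nu$ be the values of its endpoints in $A$ and in $B$, indexed by the matching edges. In the exponent of $\chi_T$, the only monomials that involve both $a$ and $a'$ are those of the matching. Consequently
\[
 R\chi_T=\phi(a)\psi(a')(-1)^{\langle a,a'\rangle}
 \qquad\text{with }|\phi|,|\psi|\le1.
\]
The matrix $\bigl((-1)^{\langle a,a'\rangle}\bigr)$ has operator norm $2^{\nu/2}$, and the vectors $\phi,\psi$ have Euclidean norm at most $2^{\nu/2}$. Hence the average over $a,a'$ has modulus at most $2^{-\nu/2}$. Averaging over the fixed variables proves~\eqref{eq:decay}.
\end{proof}

\subsection{A polynomial evaluation lower bound for rectangles}

Fix $k\ge1$, and apply Lemma~\ref{lem:blocks} with
\[
 \alpha=\alpha_k,\qquad b=200k,\qquad \delta=\frac1{40b}.
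\]
Then $D=46080\cdot2^kb\le2^{k+16}b$. Since $b^7\le2^{7k+54}$, we have
\begin{equation}\label{eq:params}
 2t+2\le16bD^6\le2^{6k+100}b^7\le2^{13k+154}\le2^{b-6}.
\end{equation}
In particular, $D$, $t$ and $|Y|/m$ are all $2^{O(k)}$.

Introduce further variables $u_{i,j}$ for $i\in[m]$ and $0\le j\le t$. For any $f\colon\{0,1\}^m\to\{0,1\}$ define
\begin{equation}\label{eq:lift}
 g_i(y,u)=\bigvee_{j=0}^t\bigl(u_{i,j}\wedge\one[\kappa_i(y)\ge j]\bigr),
 \qquad F=f(g_1,\dots,g_m).
\end{equation}
Each $g_i$ is monotone and depends on at most $3t+1$ variables. For $\jj=(j_1,\dots,j_m)\in\{0,\dots,t+1\}^m$, let $F_\jj$ be the restriction of $F$ obtained by setting $u_{i,j}=\one[j=j_i]$. Since $\kappa_i\le t$, this is the function
\[
 F_\jj(y)=f\bigl(\one[\kappa_1(y)\ge j_1],\dots,\one[\kappa_m(y)\ge j_m]\bigr).
\]
The next lemma is the counterpart for rectangles of the complex evaluation lemma of~\cite{Elb26}.

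\begin{lemma}[Lifted evaluation]\label{lem:lifted}
Let $m\ge D^9$. For every $f$ and every $z\in\mathbb C$ with $|z|\le1$,
\[
 \max_\jj\rho_{\alpha_k}(F_\jj)\ge2^{-m/20}\,|P_f(z)|.
\]
\end{lemma}
\begin{proof}
Put $c_0=1$, $c_j=2(-1)^j$ for $1\le j\le t$, and $c_{t+1}=(-1)^{t+1}$. Then
\[
 \sum_{j=0}^{\kappa}c_j=(-1)^\kappa\quad(0\le\kappa\le t),\qquad
 \sum_{j=0}^{t+1}c_j=0,\qquad
 \sum_{j=0}^{t+1}|c_j|=2t+2 .
\]
Give the threshold $j$ of gadget $i$ the complex weight
\[
 w_i(y,j)=\one[j=t+1]+z\,\chi_i(y)\,c_j .
\]
For fixed $y$ these weights sum to one. The thresholds $j\le\kappa_i(y)$, which make the gadget true, have total weight $z\chi_i(y)(-1)^{\kappa_i(y)}=z$. The remaining thresholds have total weight $1-z$. Grouping the vectors $\jj$ by the outputs of the gadgets and using~\eqref{eq:diag}, we obtain for every $y$
\begin{equation}\label{eq:identity}
 P_f(z)=\sum_\jj F_\jj(y)\prod_{i=1}^mw_i(y,j_i).
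\end{equation}

Expand the product and average over $y$. This gives
\[
 P_f(z)=\sum_{T\subseteq[m]}z^{|T|}
 \sum_{\jj:\ j_i=t+1\text{ for }i\notin T}
 \Bigl(\prod_{i\in T}c_{j_i}\Bigr)\,\EE_y[F_\jj(y)\chi_T(y)].
\]
Let $\rho=\max_\jj\rho_{\alpha_k}(F_\jj)$. By~\eqref{eq:decay}, each expectation has modulus at most $\rho\,2^{-b(|T|-\delta m)}$. Hence
\[
 |P_f(z)|\le\rho\,2^{b\delta m}\sum_{T\subseteq[m]}\bigl((2t+2)2^{-b}\bigr)^{|T|}
 \le\rho\,2^{m/40}\Bigl(1+\frac1{64}\Bigr)^m\le\rho\,2^{m/20},
\]
where the second inequality uses~\eqref{eq:params}.
\end{proof}

\subsection{Transferring the bound to programs and circuits}

\begin{theorem}[Lower bound for read-$k$ programs and d-DNNFs]\label{thm:main}
There is an absolute constant $C$ with the following property. Let $k\ge1$ and $m=2\cdot4^{h-1}\ge2^{Ck}$, and let $F$ be given by~\eqref{eq:lift} with $f=f_h$. Then $F$ is monotone, and $N=N(F)$ satisfies
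\begin{equation}\label{eq:Nbounds}
 \sqrt m\le\log N\le2^{Ck}\sqrt m .
\end{equation}
Every unambiguous read-$k$ program for $F$ has size at least $2^{m/2^{Ck}}$, and every d-DNNF for $F$ has size at least $2^{m/13-1}$.

For fixed $k$, the least size of $F$ is therefore $N^{\Theta(\log N)}$ for read-once programs, for unambiguous read-$k$ programs, and for d-DNNFs. For a suitable $k=\Omega(\log\log N)$, unambiguous read-$k$ programs need size at least $N^{\sqrt{\log N}}$.
\end{theorem}
\begin{proof}
Take $C$ large enough that $m\ge D^9$. The function $F$ has $2^{O(k)}m$ variables. Lemma~\ref{lem:subst} with $r=3t+1$ shows that $F$ is monotone and gives the upper bound in~\eqref{eq:Nbounds}. Setting $u_{i,j}=0$ for all $j\ge1$ turns $F$ into $f_h(u_{1,0},\dots,u_{m,0})$. Thus $\dnf(F)\ge2^{\sqrt{2m}-1}$, which gives the lower bound in~\eqref{eq:Nbounds}.

Apply Lemma~\ref{lem:lifted} at $z=\zeta$. By Lemma~\ref{lem:outer}(iii), some restriction $F_\jj$ satisfies
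\[
 \rho_{\alpha_k}(F_\jj)\ge2^{-m/20}\,3^{m/12}\ge2^{m/13}.
\]
A representation of $F$ of size $S$ restricts to one of $F_\jj$, and $|Y|\ge D^9\ge32k2^k$. Lemma~\ref{lem:decomp} now gives $2S\ge2^{m/13}$ for a d-DNNF. For a program it gives
\[
 \log S\ge\frac m{429k^22^k}-\log3\ge\frac m{2^{Ck}},
\]
provided $C\ge14$.

For fixed $k$ we have $m=\Theta(\log^2N)$, so these bounds are $N^{\Omega(\log N)}$. The complete decision tree on the $O(m)$ variables gives a matching upper bound in each model. Finally, let $m$ be large and take $k=\lfloor(\log m)/(10C)\rfloor$. Then $\log N\le m^{3/5}$, so $k=\Omega(\log\log N)$ and $\log S\ge m^{9/10}\ge(\log N)^{3/2}$.
\end{proof}

Adding $N$ unused variables to $F$ produces a function on $v$ variables with a DNF and a CNF of at most $v$ terms and clauses, whose read-once programs have size $v^{\Omega(\log v)}$.

\begin{remark}[The evaluation point]
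For subcubes, the point $z$ must satisfy both $|z|\le1$ and $|1-z|\le1$, and this is what forces a non-real point in~\cite{Elb26}. The decay in~\eqref{eq:decay} removes the second constraint. Any point of the unit disc at which $|P_f|$ is large enough can therefore be used, including negative real points. One can also compare the coefficients of $z^m$ in~\eqref{eq:identity}, and Section~\ref{sec:count} uses an identity of that type.
\end{remark}

\begin{remark}[Algorithm A with memoization]
The lower bounds of~\cite{Elb26} count equal recursive calls separately. Suppose instead that Algorithm~A of~\cite{FK96} merges calls with equal reduced inputs. Each call branches on a variable that occurs in its input, and no such variable was fixed on any path to that call. A run on the two prime forms of $F$ with $L$ distinct calls thus yields a read-once program of size at most $2L+2$. The factor two allows for an exchange of the two forms. Hence $L=N^{\Omega(\log N)}$, for every branching rule.
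\end{remark}

\section{An $N^{(\log N)^{1-\eps}}$-lower bound for randomized programs}\label{sec:random}

Identity~\eqref{eq:identity} does not tolerate a constant error on each input, because its weights have exponentially large total modulus. We therefore change both the gadget and the outer function.

The \emph{certificate complexity} $C(f)$ is the least $w$ such that $f$ has a DNF and a CNF of width at most $w$. The \emph{approximate degree} $\widetilde{\deg}(f)$ is the least degree of a real polynomial that is within $1/3$ of $f$ at every Boolean point. We use the functions by which Bun and Thaler separate these two measures.

\begin{lemma}[\cite{BT20}]\label{lem:BT}
For every $\eta>0$ and infinitely many $m$, there is a function $f\colon\{0,1\}^m\to\{0,1\}$ with $C(f)\le m^{1/2+\eta}$ and $\widetilde{\deg}(f)\ge m^{1-\eta}$.
\end{lemma}

\begin{theorem}[Lower bound for randomized programs]\label{thm:random}
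For all fixed $k\ge1$ and $\eps>0$ there are functions $F$, with $N=N(F)$ arbitrarily large, for which every randomized read-$k$ program with error at most $1/4$ has size at least $N^{(\log N)^{1-\eps}}$.
\end{theorem}
\begin{proof}
Fix $0<\eta<1/10$, and take $f$ from Lemma~\ref{lem:BT} with $m$ large. Put $\Delta=\lceil m^{1-\eta}\rceil$. Apply Lemma~\ref{lem:blocks} with $\alpha=\alpha_k$, $\delta=m^{-\eta}/2$ and $b=\lceil4\log m\rceil$. This is allowed because $D=O(m^\eta)$, and it gives $t=O(m^{6\eta}\log m)$. Let $\kappa(y)\in\{0,1\}^m$ be the vector of parities of the $\kappa_i(y)$, and define
\[
 F(y,u)=f(u\oplus\kappa(y)),\qquad u\in\{0,1\}^m.
\]
This function has at most $m^2$ variables, and $C(F)\le(2t+1)C(f)$. Each of its two normal forms therefore needs at most $(2m^2+1)^{C(F)}$ members. It follows that $\log N\le m^{1/2+8\eta}$ for large $m$.

Let $G(y,u)$ be the acceptance probability of a randomized read-$k$ program of size $S$ that computes $F$ with error at most $1/4$. By Lemma~\ref{lem:decomp}, each function $G(\cdot,u)$ is a sum of at most $\rho=(3S)^{33k^22^k}$ $\alpha_k$-rectangles. Set
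\[
 Q(x)=\EE_y\,G(y,x\oplus\kappa(y)).
\]
Then $|Q(x)-f(x)|\le1/4$ for all $x$. Substituting $u=x\oplus\kappa(y)$ in the Fourier coefficients of $Q$ gives
\[
 \widehat Q(T)=\EE_u\Bigl[(-1)^{\sum_{i\in T}u_i}\,\EE_y[G(y,u)\chi_T(y)]\Bigr].
\]
If $|T|\ge\Delta$, then $\delta m\le|T|/2$, and~\eqref{eq:decay} yields $|\widehat Q(T)|\le\rho\,m^{-2|T|}$. Deleting all Fourier terms of degree at least $\Delta$ thus changes $Q$ at each point by at most
\[
 \rho\sum_{r\ge\Delta}m^{-r}\le2\rho\,m^{-\Delta}.
\]
This quantity must exceed $1/12$, since $\widetilde{\deg}(f)\ge\Delta$. Hence $\rho\ge m^\Delta/24$, and for large $m$
\[
 \log S\ge m^{1-\eta}\ge(\log N)^{(1-\eta)/(1/2+8\eta)}.
\]
The last exponent is at least $2-\eps$ when $\eta$ is small enough.
\end{proof}

\section{Exact counting: a conditional bound for all algorithms}\label{sec:count}

For $F\colon\{0,1\}^n\to\{0,1\}$ and a rational number $\lambda$, put
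\[
 Z_F(\lambda)=\sum_yF(y)\lambda^{|y|}.
\]
The value $Z_F(1)$ is the number of true points. Suppose that $F$ is monotone. Then $(1-p)^nZ_F(p/(1-p))$ is the reliability of the system whose minimal paths and minimal cuts are the prime implicants and prime implicates of $F$, when each component works independently with probability $p$. Also, $Z_F(-1)$ is the reduced Euler characteristic of the simplicial complex $F^{-1}(0)$. The two prime forms describe the minimal non-faces and the facets of this complex.

We use ETH in the form provided by the sparsification lemma~\cite{IPZ01}: for some $\gamma>0$, satisfiability of 3-CNFs with $M$ clauses cannot be decided in time $O(2^{\gamma M})$. The reduction below makes many calls, at a small exponential rate, as in block interpolation~\cite{Cur18}. Its monotone gadgets are slice functions~\cite{Ber82}.

\begin{theorem}[Lower bound for counting]\label{thm:count}
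Assume ETH. There is $c>0$ such that, for each fixed rational $\lambda\ne0$, no algorithm computes $Z_F(\lambda)$ in time $O(N^{c\log N})$ from the variable set and the complete lists of prime implicants and prime implicates of a monotone function $F$.
\end{theorem}
\begin{proof}
Let $\varphi$ be a 3-CNF in which every variable occurs. For each variable add a new one, with two clauses forcing the two to differ. This multiplies the number of clauses by at most seven. After decreasing $\gamma$, we may thus assume that $\varphi$ has $M$ clauses and $n\le3M$ variables, and that all its satisfying assignments have exactly $n/2$ ones. Then $\varphi$ is satisfiable if and only if $Z_\varphi(\lambda)\ne0$.

Let $s$ be a constant, chosen below, and assume $M\ge2s$. Let $m=2\cdot4^{h-1}$ be the least number of this form with $m\ge M/s$, so that $m\le4M/s$. Write $\varphi=\varphi_1\wedge\dots\wedge\varphi_m$, where each $\varphi_i$ has at most $s$ clauses. Let $\sigma_i(y)$ be the number of ones of $y$ among the at most $3s$ variables of $\varphi_i$. For $0\le\ell\le3s$ define
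\[
 g^0_{i,\ell}=\one[\sigma_i>\ell],\qquad
 g^1_{i,\ell}=\one[\sigma_i>\ell]\vee\bigl(\one[\sigma_i=\ell]\wedge\varphi_i\bigr).
\]
Both functions are monotone, and $\sum_\ell(g^1_{i,\ell}-g^0_{i,\ell})=\varphi_i$.

Let $a=\pm1$ be the coefficient in Lemma~\ref{lem:outer}(ii). For any numbers $x_i^0,x_i^1$,
\[
 \sum_{e\in\{0,1\}^m}(-1)^{m-|e|}P_{f_h}(x_1^{e_1},\dots,x_m^{e_m})=a\prod_{i=1}^m(x_i^1-x_i^0),
\]
where the superscripts are indices. Indeed, a monomial that omits a variable cancels in the alternating sum. Put $F_{\ell,e}=f_h(g^{e_1}_{1,\ell_1},\dots,g^{e_m}_{m,\ell_m})$ for $\ell\in\{0,\dots,3s\}^m$. Applying the identity to the gadgets and summing over $\ell$ gives
\[
 a\,\varphi=\sum_{\ell,e}(-1)^{m-|e|}F_{\ell,e},
 \qquad\text{and hence}\qquad
 a\,Z_\varphi(\lambda)=\sum_{\ell,e}(-1)^{m-|e|}Z_{F_{\ell,e}}(\lambda).
\]

There are $(6s+2)^m$ summands. By Lemma~\ref{lem:subst}, each $F_{\ell,e}$ is monotone with $\log N\le8s\sqrt m$, and its two prime forms can be listed in time $2^{O(s\sqrt m)}$. An algorithm as in the statement would spend time $O(2^{64cs^2m})$ on each summand. It would therefore decide $\varphi$ in time $2^{\beta M+o(M)}$, where
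\[
 \beta=\frac{4\log(6s+2)}s+256cs .
\]
Choose $s$ so that the first term is at most $\gamma/3$, and then $c$ so that the second is at most $\gamma/3$. This contradicts ETH.
\end{proof}

\section{Scope, explicitness, and closing remarks}

\paragraph{Summary.}
Small DNF and CNF together do not guarantee a read-once branching program of polynomial size, even for monotone functions. The $N^{\Omega(\log N)}$ bound known for decision trees survives the merging of paths, any fixed number of reads, unambiguous guessing, and decomposable conjunction in the sense of d-DNNFs (Theorem~\ref{thm:main}). With bounded-error randomness, a bound of $N^{(\log N)^{1-\eps}}$ holds (Theorem~\ref{thm:random}). Under ETH, exact counting from both forms is strictly harder than testing that the forms agree (Theorem~\ref{thm:count}).

\paragraph{Explicitness.}
For fixed $k$, the functions of Theorem~\ref{thm:main} have monotone formulas of size $O(m)$, constructible in time polynomial in $m$. By Lemma~\ref{lem:subst} and~\eqref{eq:Nbounds}, their two prime forms can be listed in time polynomial in $N$. The constants are very large, and we have not tried to reduce them.

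\paragraph{Scope.}
The exponent in Theorem~\ref{thm:main} has the exact order for our family. For arbitrary functions, it differs from that of the upper bound in~\cite{EH89} by the factor $\log|U|$. The read-$k$ condition is syntactic, and our bounds do not cover circuits with internal negations such as those of~\cite{vBP26}. Theorem~\ref{thm:random} is not claimed for monotone functions, and it is the only result that relies on~\cite{BT20}. ETH is used only in Section~\ref{sec:count}.

\paragraph{AI disclosure statement.}
The proofs and the text of this paper were produced by an AI system.

\appendix

\section{Proofs of the lemmas taken from earlier work}

\subsection{Proof of Lemma~\ref{lem:decomp}}\label{app:decomp}

\begin{proof}[Proof of (i)]
We follow the trace argument of~\cite{BRS93}, with a random colouring as in~\cite{BJS01}. We may assume that the source is not a sink. For nodes $v,w$, let $X(v,w)$ be the set of variables tested on directed paths from $v$ to $w$, not counting a test at $w$. This set can only grow when $w$ moves forward along a path. Put $\ell=\lceil n/(32k2^k)\rceil\le n/(16k2^k)$.

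\smallskip\noindent\textbf{Traces.}
Consider a path from the source $v_0$ to the $1$-sink. Given $v_{i-1}$, let $v_i$ be the first later node of the path that is the sink or satisfies $|X(v_{i-1},v_i)|\ge\ell$. Let $e_i=(v_i',v_i)$ be the edge by which the path enters $v_i$, so that $|X(v_{i-1},v_i')|<\ell$. The sequence $e_1,\dots,e_r$, ending at the sink, is the \emph{trace} of the path.

A variable lies in at most $k$ of the sets $X(v_{i-1},v_i)$. Otherwise we could concatenate suitable subpaths into a path that tests it $k+1$ times. Hence $r\le kn/\ell+1\le33k^22^k$. The program has at most $2S$ edges, so there are at most $(3S)^{33k^22^k}$ traces.

Since $X(v_{i-1},\cdot)$ is monotone along paths, the paths with a given trace are exactly the concatenations, over $i$, of an arbitrary path from $v_{i-1}$ to $v_i'$ followed by $e_i$. Their contribution to $G$ is thus a product $h_1\cdots h_r$. In the randomized case, $h_i(y)$ is the probability that a computation started at $v_{i-1}$ traverses $e_i$. In the unambiguous case, $h_i(y)$ is the number of $i$th segments consistent with $y$. These numbers are integers with product at most one, so replacing each $h_i$ by $\min\{h_i,1\}$ leaves the product unchanged. In both cases $0\le h_i\le1$, and $h_i$ depends only on a set $Y_i\subseteq X(v_{i-1},v_i)$ of size at most $\ell$. This set consists of $X(v_{i-1},v_i')$ and the variable tested at $v_i'$, if there is one.

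\smallskip\noindent\textbf{Each product is a rectangle.}
For every variable in no $Y_i$, add a constant factor $1$ whose set is that variable alone. Colour the factors red or blue, independently and uniformly. Let $A$ be the set of variables that lie only in red sets, and $B$ the set of those that lie only in blue sets. These two sets are disjoint.

The mean $\mu$ of $|A|$ is at least $2^{-k}n$. A variable shares a set with at most $k\ell$ variables, so the variance of $|A|$ is at most $k\ell\mu$. By Chebyshev's inequality,
\[
 \Pr[|A|<\mu/2]\le4k\ell/\mu\le1/4,
\]
and likewise for $B$. Some colouring therefore has $|A|,|B|\ge\alpha_kn$. Take $R_1$ to be the product of the red factors and $R_2$ the product of the blue ones.
\end{proof}

\begin{proof}[Proof of (ii)]
It suffices to treat $\alpha=1/4$. Let $V(g)$ be the set of variables in the subcircuit of a node $g$, and call $g$ \emph{heavy} if $|V(g)|>3n/4$. Leaves are not heavy. If the output is not heavy, choose a set $A$ of size $\lfloor3n/4\rfloor$ containing its variables. Then $G\cdot1$ is a rectangle with $B=Y\setminus A$.

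Otherwise consider the walks that start at the output and stop at the first node that is not heavy. At an $\vee$-gate a walk moves to either child. At an $\wedge$-gate it moves to a fixed child with the larger variable set, and the other child is called a \emph{side child}. An $\vee$-gate is the sum of its children and an $\wedge$-gate is their product. Hence $G$ is the sum, over all walks, of the last node times the product of the side children.

Group the walks by their last edge $(g,g')$. This gives at most $2S$ terms of the form $g'\cdot c$, where $c$ takes nonnegative integer values. Since $g'c\le G\le1$, we may replace $c$ by $\min\{c,1\}$.

If $g$ is an $\wedge$-gate, put $A=V(g')$. Then $3n/8<|A|\le3n/4$, and by decomposability no side child involves a variable of $A$. If $g$ is an $\vee$-gate, no side child involves a variable of $V(g)$. In that case choose $A$ with $V(g')\subseteq A\subseteq V(g)$ and $|A|=\lfloor3n/4\rfloor$. In both cases the term is a $1/4$-rectangle with $B=Y\setminus A$.
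\end{proof}

\subsection{Proof of Lemma~\ref{lem:outer}}\label{app:outer}

\begin{proof}
For nonconstant monotone functions on disjoint variables, a conjunction multiplies the numbers of prime implicants and adds the numbers of prime implicates. A disjunction does the reverse. The two counts for $f_h$ therefore satisfy $a_{h+1}=2a_h^2$ and $b_{h+1}=4b_h^2$, with $a_1=2$ and $b_1=1$. The lengths start at one and two, and they double at each step. This proves~(i).

On disjoint variables, $P_{f\wedge g}=P_fP_g$ and $P_{f\vee g}=P_f+P_g-P_fP_g$. Part~(ii) follows by induction.

For~(iii), let $\xi_h=P_{f_h}(\zeta)$. Since $\zeta^2=\zeta-1$, we have $\xi_1=1+\zeta$ and $|\xi_1|^2=3$. Also $\xi_{h+1}=\xi_h^2(2-\xi_h^2)$. Whenever $|\xi_h|^2\ge3$, it follows that
\[
 |\xi_{h+1}|\ge|\xi_h|^2(|\xi_h|^2-2)\ge|\xi_h|^4/3\ge3,
\]
so this condition persists. The quantity $3^{-1/3}|\xi_h|$ thus starts at $3^{1/6}$ and is at least raised to the fourth power at each step. Hence $|\xi_h|\ge3^{1/3+4^{h-1}/6}=3^{(m+4)/12}$.
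\end{proof}

\end{document}
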